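# Optimal shrinkage estimation of covariance matrices for general and dependent observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies eigenvalue shrinkage of a large sample covariance matrix when no random matrix model is assumed. We first minimize a leave-one-out risk estimate over order-preserving shrinkage rules, and show that the result is asymptotically optimal in that class for every distribution with bounded covariance whose norm has a suitably bounded fourth moment. When the dimension is proportional to the sample size $n$, the regret is $n^{-1/2}$ in general and $n^{-1}$ under sub-Gaussian marginals, up to logarithms. Both rates are minimax. We then construct an estimator that attains the unrestricted oracle for nonlinear and possibly nonstationary time series. It needs only $2+\epsilon$ moments, and we show that two moments are not enough for any estimator.

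## 1. Introduction

Stein (1975, 1986) proposed to estimate a covariance matrix $\Sigma$ by keeping the sample eigenvectors and adjusting the sample eigenvalues. Under Frobenius loss, the best value to attach to an eigenvector $u$ is the unknown quantity $u^T\Sigma u$. Ledoit and Péché (2011) found its limit when the dimension $p$ is proportional to $n$, and Ledoit and Wolf (2012, 2020) turned this limit into the widely used nonlinear shrinkage estimator. Ding, Li and Yang (2024) and Lin and Pan (2024) proved convergence for individual eigenvectors, the latter with rates. All these results concern independent observations $\Sigma^{1/2}Z$, where $Z$ has independent coordinates.

Extensions have been made one model at a time. They include separable temporal correlation [Burda and Jarosz (2022)], elliptical errors [Karamikabir and Arashi (2026)] and variance components [Xie and Johnstone (2026)]. Fan et al. (2026) obtained local laws for dependent coordinates under concentration of quadratic forms. To our knowledge, no optimality theorem is available for general time series.

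Cross-validation is the natural model-free alternative [Abadir, Distaso and Žikeš (2014)]. Lam (2016) proved the efficiency of sample splitting in the model with independent coordinates and also treated factor structure. Lamrani, Bongiorno and Potters (2025) and Lamrani, Collins and Bouchaud (2025) computed the hold-out error for particular ensembles. Bartz (2016) found that leave-one-out estimates of $u^T\Sigma u$ are very poor, but become competitive after isotonic regression. Because one observation can change an eigenvector completely, the usual stability theory does not apply, and he left theoretical guarantees as an open problem.

In this article, we ask two questions. Is isotonic leave-one-out shrinkage optimal among order-preserving rules for general distributions? Can the unrestricted oracle be attained for dependent observations, without a model? We answer both affirmatively, with finite-sample bounds. For the first, the estimator is Bartz's up to a cap on its eigenvalues and a tiny perturbation that breaks ties.

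Our starting point is the method of Xie, Kou and Brown (2016) for many means. They minimize an unbiased risk estimate (URE) over monotone shrinkage factors. Following Li (1986), they use monotonicity to reduce the uniform error of the URE to a maximum of partial sums, which they control with low-order moments alone. The same reduction explains Bartz's observation: single eigenvectors are unstable, but the partial sums involve only spectral projections, which we show to be stable in trace norm.

Section 2 treats order-preserving shrinkage and Section 3 treats unrestricted shrinkage for time series. Section 4 gives lower bounds, and Section 5 is a brief summary. Proofs are in the Appendix.

## 2. Semiparametric estimation under an order restriction

Let $X_1,\ldots,X_n$ be i.i.d. copies of $X\in\mathbb R^p$, with $n\ge4$ and $p\ge2$. Put $\Sigma=E(XX^T)$, which is the covariance matrix when the mean is zero, and $S=n^{-1}\sum_iX_iX_i^T$. We use the loss

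$$L(\hat\Sigma)=p^{-1}\|\hat\Sigma-\Sigma\|_F^2 .$$

The symbols $\|\cdot\|$, $\|\cdot\|_*$ and $\|\cdot\|_q$ denote the Euclidean or operator norm, the trace norm and the $L^q$ norm of a random variable. The letters $C$ and $c$ denote positive absolute constants.

To break ties, let $W$ be a diagonal matrix with i.i.d. $\mathrm{Unif}[0,\varepsilon]$ entries, independent of the data. Set

$$\tilde S=S+W,\qquad \tilde S_{-i}=\tilde S-n^{-1}X_iX_i^T .$$

Our bounds depend on $\varepsilon$ only through a logarithm, so $\varepsilon$ may be any negative power of $n$. Write $u_k(A)$ for the eigenvector of the $k$th largest eigenvalue of $A$. We consider the estimators

$$\hat\Sigma^{d}=\sum_{k=1}^p d_k\,u_k(\tilde S)u_k(\tilde S)^T$$

subject to

$$\text{Requirement (MON):}\qquad d_1\ge d_2\ge\cdots\ge d_p .$$

Thus shrinkage may not reverse the order of the sample eigenvalues, and it is otherwise arbitrary. The benchmark $L^{\mathrm{MON}}$ is the minimum of $L(\hat\Sigma^d)$ under (MON), computed with knowledge of both $\Sigma$ and the sample.

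Define

$$y_k=\frac1n\sum_{i=1}^n\{X_i^Tu_k(\tilde S_{-i})\}^2,\qquad \mathrm{URE}(d)=\frac1p\sum_{k=1}^p(d_k^2-2d_ky_k).$$

For fixed $d$, the sum $\mathrm{URE}(d)+p^{-1}\|\Sigma\|_F^2$ is unbiased for the risk of the same rule applied to $\tilde S_{-i}$. Let $\hat d$ minimize $\mathrm{URE}(d)$ subject to (MON) and $0\le d_k\le M$, and put $\hat\Sigma^{\mathrm{SM}}=\hat\Sigma^{\hat d}$. The vector $\hat d$ is the isotonic regression of $y$, capped at $M$.

We need two regularity conditions:

(A) $\|\Sigma\|\le M$;

(B) $E\|X\|^4\le p^2M^2$.

Condition (B) holds whenever each coordinate has fourth moment at most $M^2$. The dependence among coordinates is unrestricted. Mixtures, elliptical laws and sparse vectors are allowed, including the multinomial vector $\sqrt p\,e_J$ with $J$ uniform. Any upper bound can serve as $M$. Put

$$\ell=\log\{np(1+M/\varepsilon)\}.$$

The first theorem shows that the URE is uniformly close to the realized loss.

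**Theorem 2.1.** *Under (A) and (B),*

$$E\sup_d\big|\mathrm{URE}(d)+p^{-1}\|\Sigma\|_F^2-L(\hat\Sigma^d)\big|\le CM^2\ell^{7/2}\big(n^{-1/2}+p^{-1/2}\big),$$

*where the supremum is over $d\in[0,M]^p$ satisfying (MON).*

The next result gives the optimality of $\hat\Sigma^{\mathrm{SM}}$. Its second part shows that the perturbation $W$ costs essentially nothing.

**Theorem 2.2.** *Under (A) and (B),*

$$E\{L(\hat\Sigma^{\mathrm{SM}})-L^{\mathrm{MON}}\}\le CM^2\ell^{7/2}\big(n^{-1/2}+p^{-1/2}\big).$$

*Moreover, $L^{\mathrm{MON}}\le L(f(S))+2M\kappa\varepsilon$ simultaneously for all nondecreasing functions $f$ with Lipschitz constant $\kappa$.*

The function $f$ may depend on the data and on $\Sigma$, and $\kappa$ may be any power of $n$ if $\varepsilon$ is small enough. The comparison therefore covers linear shrinkage with any intensity, as well as every increasing nonlinear formula that is Lipschitz in this weak sense.

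### 2.1. Faster rates under marginal moments

Consider the following condition, for some $q\ge2$:

(C) $\|(v^TX)^2\|_q\le M$ for every unit vector $v$.

It implies (A) and (B), and it still requires no independence among coordinates.

**Theorem 2.3.** *Under (C),*

$$E\{L(\hat\Sigma^{\mathrm{SM}})-L^{\mathrm{MON}}\}\le CM^2q^4\ell^4\big(n^{-1}+p^{-q/(q+1)}\big).$$

*The same bound holds if the cap $d_k\le M$ is removed.*

For sub-Gaussian marginals, (C) holds for all $q$ with $M=O(q)$. Taking $q=\max(2,\log p)$ gives the rate $n^{-1}+p^{-1}$, up to logarithms.

## 3. Unrestricted shrinkage for dependent observations

We now drop both (MON) and independence. Let $(\eta_t)_{t\in\mathbb Z}$ be independent random elements, let $\mathcal F_t=\sigma(\eta_u:u\le t)$, and let $X_t$ be any $\mathcal F_t$-measurable vector in $\mathbb R^p$. For fixed weights $\omega_t\ge0$, put

$$S_m=\sum_{t=1}^m\omega_tX_tX_t^T,\qquad S=S_n .$$

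This includes the ordinary and the exponentially weighted sample covariance. No perturbation is needed in this section.

If $P_\lambda$ are the spectral projections of a symmetric matrix $B$, define

$$\Phi_B(R)=\sum_\lambda\frac{\operatorname{tr}(P_\lambda R)}{\operatorname{rank}P_\lambda}P_\lambda .$$

This is the orthogonal projection onto the matrices of the form $f(B)$. The oracle $\Sigma^{\mathrm{OR}}=\Phi_S(\Sigma)$ has the smallest loss among all $f(S)$, with no restriction on $f$. At a simple eigenvalue with eigenvector $u$, it takes the value $u^T\Sigma u$.

Our conditions concern only the last $n_1=\lfloor\sqrt n\rfloor$ observations. Let $X_t^{[m]}$ be $X_t$ with $\eta_{t-m}$ replaced by an independent copy. Following Wu (2005), measure dependence by

$$\delta_m=\max_{n-n_1<t\le n}\big(p^{-1}E\|X_t-X_t^{[m]}\|^2\big)^{1/2}.$$

We assume:

(D) for some $s>1$ and all $n-n_1<t\le n$, we have $E(X_tX_t^T)=\Sigma$ and $\|(v^TX_t)^2\|_s\le M$ for every unit vector $v$;

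(E) $\sum_{m\ge0}\{1+\log(1+m)\}\delta_m\le\Delta$.

Earlier observations may have other covariances, or no moments at all, and $\Sigma$ is then the current covariance.

For example, take a linear process $X_t=\sum_mA_m\eta_{t-m}$ with i.i.d. centered innovations in $\mathbb R^p$. It satisfies (D) and (E) if the innovations satisfy the moment bound in (D) and $\sum_m\log(2+m)\|A_m\|$ is bounded. The matrices $A_m$ need not commute. Condition (E) also covers nonlinear autoregressions that contract in mean square.

The construction rests on a deterministic lemma, which requires no eigenvalue gaps.

**Lemma 3.1.** *Let $A$ be symmetric, let $h\ge1$ be an integer and let $K\ge4$. There is a family $\mathcal P(A,h)$ of mutually orthogonal projections, each of rank at most $Kh$ and together summing to $I$, with the following property. Put $\Pi(R)=\sum_{Q\in\mathcal P(A,h)}QRQ$. Then*

$$\|\Phi_B(\Sigma-\Pi(\Sigma))\|_F^2\le CM^2p\,\frac{\log K}{K}$$

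*for every symmetric $B$ with $\operatorname{rank}(B-A)\le h$ and every $0\preceq\Sigma\preceq MI$.*

The proof constructs the family explicitly from the spectrum of $A$. In statistical terms, $h$ observations before the end of the sample, we can already name diagonal blocks of $\Sigma$, of size at most $Kh$, that nearly determine the final oracle. These $h$ observations are too few to estimate the blocks consistently. However, there are about $\log n$ scales of $h$, and the errors at different scales are nearly orthogonal, so they can be averaged out.

Fix $\tau>0$. For a projection $Q$, let $\psi_Q(x)$ be the point nearest to $Qx$ in the centered ball of radius $(\tau\operatorname{rank}Q)^{1/2}$. For $1\le j\le n_1$, set

$$Y_j=\sum_{Q\in\mathcal P(S_{n-2j},\,2j)}\psi_Q(X_{n-j+1})\psi_Q(X_{n-j+1})^T,$$

and average these matrices with harmonic weights:

$$\bar Y=\sum_{j=1}^{n_1}w_jY_j,\qquad w_j=\frac1{jH},\qquad H=\sum_{j=1}^{n_1}\frac1j .$$

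The analogue of the URE is $p^{-1}\{\|B\|_F^2-2\operatorname{tr}(B\bar Y)\}$, which is now only approximately unbiased. Let $\hat\Sigma^{\mathrm U}$ minimize it over $B=f(S)$ with $0\le f\le\tau$. Explicitly, $\hat\Sigma^{\mathrm U}$ is $\Phi_S(\bar Y)$ with its eigenvalues capped at $\tau$.

**Theorem 3.2.** *Assume (D) and (E), and let $\tau\ge M$ and $K\ge4$. Then*

$$E\{L(\hat\Sigma^{\mathrm U})-L(\Sigma^{\mathrm{OR}})\}
=\frac1pE\|\hat\Sigma^{\mathrm U}-\Sigma^{\mathrm{OR}}\|_F^2
\le C\left\{M^2\frac{\log K}{K}+M^2\Big(\frac M\tau\Big)^{2s-2}+\frac{\tau K(\Delta^2+M)}{\log n}\right\}.$$

A single choice of the tuning constants therefore works for all these processes.

**Corollary 3.3.** *Take $\tau=(\log n)^{1/3}$ and $K=\max(4,\tau)$. For fixed $M$, $\Delta$ and $s>1$, the regret of $\hat\Sigma^{\mathrm U}$ tends to zero as $n\to\infty$. The convergence is uniform in $p$, in the weights, and over all processes satisfying (D) and (E).*

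## 4. Lower bounds

In this section the observations are i.i.d., and infima are over all estimators, whether or not they keep the sample eigenvectors. The first result shows that, when $p$ is proportional to $n$, Theorem 2.2 and Theorem 2.3 with $q$ of order $\log p$ are optimal up to logarithms.

**Theorem 4.1.** *Let $M=1$ and $\varepsilon\le1/n$.*

*(i) If $n$ is sufficiently large and $\sqrt n\le p\le n^{3/2}/4$, then*

$$\inf_{\hat\Sigma}\ \sup_{\text{(A), (B)}}E\{L(\hat\Sigma)-L^{\mathrm{MON}}\}\ge cn^{-1/2}.$$

*(ii) For all $n$, $p$ and $q\ge2$,*

$$\inf_{\hat\Sigma}\ \sup_{\text{(C)}}E\{L(\hat\Sigma)-L^{\mathrm{MON}}\}\ge cq^{-2}n^{-1}.$$

The second result shows that the order restriction in Theorem 2.2 cannot simply be dropped, and that Corollary 3.3 fails at $s=1$.

**Theorem 4.2.** *There is an integer $\gamma$ such that, for every even $p$ and $n=\gamma p$,*

$$\inf_{\hat\Sigma}\ \sup E\{L(\hat\Sigma)-L(\Sigma^{\mathrm{OR}})\}\ge c,$$

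*where the supremum is over distributions with $\|\Sigma\|\le3$ and $\|X\|^2\le2p$ almost surely.*

## 5. Summary

We have shown that optimal eigenvalue shrinkage does not depend on the Marčenko–Pastur model. Under (A) and (B) alone, isotonic leave-one-out shrinkage attains the order-preserving oracle, at the minimax rate up to logarithms when $p$ is proportional to $n$. With slightly more than two moments in every direction, the unrestricted oracle is attainable even under temporal dependence, and this moment threshold is sharp.

The results have limits. The rate in Theorem 3.2 is logarithmic, and we do not know whether it can be improved under (D) and (E). We do not claim that the exponent in Theorem 2.3 is optimal for fixed $q$. All the bounds require a bounded $\|\Sigma\|$, so strong factors are not covered, and we have not studied the estimators numerically.

## Appendix: Proofs

The first lemma is a form of the classical singular value decay for matrices with displacement structure; see Beckermann and Townsend (2017). We include a proof.

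**Lemma A.1.** *Let $\|Y\|\le1$, and let $D_1,D_2$ be real diagonal matrices with $\operatorname{rank}(D_1Y-YD_2)\le h$. Let $r>0$, $0<\delta\le1$ and $x_0\in\mathbb R$. Suppose that the diagonal entries of one of $D_1,D_2$ satisfy $|x-x_0|\le r$, and those of the other satisfy $|x-x_0|\ge(1+\delta)r$. Then*

$$\|Y\|_F^2\le\|Y\|_*\le Ch\log(2/\delta).$$

**Proof.** After transposing, shifting and rescaling, we may assume that $D_1$ has the inner entries, $x_0=0$ and $(1+\delta)r^2=1$. Then $t(x)=(1-x^2)/(1+x^2)$ lies in $[\delta/3,1]$ on the entries of $D_1$, and in $[-1,-\delta/3]$ on those of $D_2$. With $m=\lceil\log_2(3/\delta)\rceil$, put

$$\pi_\pm(x)=\prod_{i=0}^{m-1}\{1-x^2\pm2^{-i}(1+x^2)\}.$$

For $t\in[\delta/3,1]$, every ratio $|t-2^{-i}|/(t+2^{-i})$ is at most 1, and one of them is at most $1/3$. Hence $F=(\pi_-/\pi_+)(D_1)$ and $G=(\pi_+/\pi_-)(D_2)$ have norm at most $1/3$.

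The polynomial $\pi_-(x)\pi_+(y)-\pi_+(x)\pi_-(y)$ equals $x-y$ times a polynomial of degree less than $2m$ in $x$. Therefore

$$\pi_-(D_1)Y\pi_+(D_2)-\pi_+(D_1)Y\pi_-(D_2)$$

has rank at most $2mh$, and so does $FYG-Y$. The latter has norm at most $10/9$. It follows that $\|Y\|_*\le\frac{20}9mh+\frac19\|Y\|_*$. Finally, $\|Y\|_F^2\le\|Y\|\,\|Y\|_*$. ∎

For $A\succeq0$ with eigenvalues $\lambda_1>\cdots>\lambda_p$, define

$$Q_I(A)=\sum_{k\in I}u_k(A)u_k(A)^T,\qquad \mathrm{gap}(A)=\min_k(\lambda_k-\lambda_{k+1}),\qquad \Lambda(A)=\log\frac{2\lambda_1}{\mathrm{gap}(A)} .$$

**Lemma A.2.** *(i) If $A\succeq0$ and $B=A+xx^T$ have simple spectra, then $\|Q_I(B)-Q_I(A)\|_*\le C\Lambda(A)$ for every interval $I$ of indices.*

*(ii) Assume (A). Let $A$ be $\tilde S$ with any fixed set of observations removed. Then $A$ has simple spectrum almost surely, and $\|\Lambda(A)\|_q\le C(q+\ell)$ for $q\ge1$.*

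**Proof.** (i) It suffices to treat $I=\{1,\ldots,k\}$ with $k<p$. Let $Y$ have entries $u_i(B)^Tu_j(A)$ for $i\le k<j$. Multiplying each entry by $\lambda_i(B)-\lambda_j(A)$ gives a matrix of rank at most one. The row eigenvalues are at least $\lambda_k(A)$, and the column eigenvalues lie in $[0,\lambda_{k+1}(A)]$. Lemma A.1 applies with $x_0=0$, $\delta=\mathrm{gap}(A)/\lambda_1(A)$ and $r=\lambda_k(A)/(1+\delta)$, and gives $\|Y\|_*\le C\Lambda(A)$.

For projections $P,Q$ of equal rank, $P-Q=P(I-Q)-(I-P)Q$, and the two terms have the same singular values. Hence the required norm is at most $2\|Y\|_*$.

(ii) We use the estimate of Minami (1996), in the form valid for any fixed symmetric $A_0$ [Graf and Vaghi (2007); Bellissard, Hislop and Stolz (2007)]: a given interval of length $t$ contains two or more eigenvalues of $A_0+W$ with probability at most $C(pt/\varepsilon)^2$.

Condition on the data. The eigenvalues of $A$ lie in $p$ fixed intervals of length $\varepsilon$. If $\mathrm{gap}(A)<t\le\varepsilon$, then two eigenvalues lie in one of at most $3p\varepsilon/t$ fixed intervals of length $2t$. Thus

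$$P\{\mathrm{gap}(A)<t\}\le Cp^3t/\varepsilon .$$

Also $E\lambda_1(A)\le pM+\varepsilon$. These bounds and Markov's inequality give $P\{\Lambda(A)>C\ell+2t\}\le Ce^{-t}$ for $t\ge0$, which proves the claim. ∎

In the next three proofs we use the notation

$$\theta_k=u_k(\tilde S)^T\Sigma u_k(\tilde S),\qquad z=y-\theta,\qquad Z(k)=\sum_{l\le k}z_l,$$

$$\xi_i(I)=X_i^TQ_I(\tilde S_{-i})X_i-\operatorname{tr}\{\Sigma Q_I(\tilde S_{-i})\},\qquad \bar\xi(I)=\frac1n\sum_i\xi_i(I).$$

Write $E_i$ for integration over $X_i$ alone, so that $E_i\xi_i(I)=0$. By Lemma A.2(i), for every interval $I$,

$$\Big|\sum_{k\in I}z_k-\bar\xi(I)\Big|\le\frac{CM}n\sum_i\Lambda(\tilde S_{-i}).\tag{A.1}$$

Summation by parts shows that, for any vector $x$ and any $d_1\ge\cdots\ge d_p\ge0$,

$$|d^Tx|\le d_1\max_k\Big|\sum_{l\le k}x_l\Big|.\tag{A.2}$$

**Proof of Theorem 2.1.** The expression inside the absolute value equals $-2d^Tz/p$. By (A.1), (A.2) and Lemma A.2(ii), it suffices to bound $E\max_k|\bar\xi(\{1,\ldots,k\})|$.

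Let $D=\lceil\log_2p\rceil$. Consider the binary tree of dyadic intervals of $\{1,\ldots,2^D\}$, where indices beyond $p$ contribute nothing. We will show that for each level $\mathcal I$ of the tree,

$$\sum_{I\in\mathcal I}E\bar\xi(I)^2\le p^2M^2/n+CD^4pM^2\ell.\tag{A.3}$$

Every initial segment is a disjoint union of at most one interval from each level. Hence the expected maximum is at most $D+1$ times the square root of the right side of (A.3). Since $D\le C\ell$, this gives the theorem.

*Step 1: reduction to pairs.* We have $\sum_IE\xi_1(I)^2\le E\|X\|^4$, which accounts for the first term of (A.3). It remains to bound $\sum_IE\xi_1(I)\xi_2(I)$.

Put $A=\tilde S-n^{-1}(X_1X_1^T+X_2X_2^T)$, $B_i=A+n^{-1}X_iX_i^T$ and $\Lambda=\Lambda(A)$. Note that $A$ is independent of $(X_1,X_2)$. Define

$$a(I)=X_1^T\{Q_I(B_2)-Q_I(A)\}X_1,\qquad b(I)=X_2^T\{Q_I(B_1)-Q_I(A)\}X_2 .$$

Then $\xi_1-(a-E_1a)$ does not depend on $X_2$, and $\xi_2-(b-E_2b)$ does not depend on $X_1$. Since $E_i\xi_i=0$, it follows, as in the leave-one-out analysis of Rogers and Wagner (1978), that

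$$E\xi_1\xi_2=E(a-E_1a)(b-E_2b).$$

Lemma A.2(i) gives

$$E_1|a(I)|\le CM\Lambda,\qquad E_2|b(I)|\le CM\Lambda.\tag{A.4}$$

Also $\sum_I|a(I)|\le2\|X_1\|^2$ and $\sum_I|b(I)|\le2\|X_2\|^2$. The three products that contain $E_1a$ or $E_2b$ therefore contribute at most $CpM^2\ell$ in total. It remains to bound $\sum_IE|a(I)b(I)|$.

*Step 2: decomposition along the tree.* For a node $J$ other than the root, let $J'$ be its sibling. Define

$$f_0(I)=\|Q_I(A)X_1\|^2,\qquad f_J(I)=\|Q_I(B_2)Q_{J'}(A)X_1\|^2\quad(I\subseteq J).$$

Define $g_0$ and $g_J$ in the same way, with the two observations exchanged. These set functions are additive in $I$. Because $Q_J(A)Q_{J'}(A)=0$, Lemma A.2(i) yields

$$f_J(J)\le f_0(J'),\qquad E_1f_J(J)\le M\|Q_J(B_2)-Q_J(A)\|_F^2\le CM\Lambda.\tag{A.5}$$

The same bounds hold for $g$.

The complement of $I$ is the disjoint union of the at most $D$ siblings $J'$ with $J\supseteq I$. Decompose $X_1$ accordingly in the eigenbasis of $A$, and apply the Cauchy–Schwarz inequality. This gives

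$$|a(I)|\le Df_0(I)+F(I),\qquad F(I)=(D+1)\sum_{J\supseteq I}f_J(I).$$

Likewise $|b|\le Dg_0+G$, where $G$ is defined from the $g_J$. Consequently,

$$|ab|\le Df_0|b|+DFg_0+FG .$$

*Step 3: the three terms.* The function $f_0$ does not depend on $X_2$ and sums to $\|X_1\|^2$. By (A.4), the first term contributes at most $CDpM^2\ell$.

The function $g_0$ does not depend on $X_1$, and (A.5) gives $E_1F(I)\le CD^2M\Lambda$. The second term contributes at most $CD^3pM^2\ell$.

In the third term, the two ancestors $J$ and $J_1$ of $I$ are nested. By symmetry, at the cost of a factor 2, we may suppose $J_1\subseteq J$. For fixed $J$,

$$\sum_{J_1\subseteq J}\ \sum_{I\in\mathcal I,\,I\subseteq J_1}f_J(I)g_{J_1}(I)\le f_J(J)\sum_{J_1\subseteq J}g_0(J_1')\le Df_J(J)\,g_0(J\cup J').$$

The last inequality holds because, at each level, the sets $J_1'$ are disjoint subsets of $J\cup J'$. Apply $E_1$ and (A.5), and then sum over $J$ using $\sum_Jg_0(J\cup J')\le2D\|X_2\|^2$. The third term contributes at most $CD^4pM^2\ell$. This proves (A.3). ∎

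**Proof of Theorem 2.2.** We have $pL(\hat\Sigma^d)=\|d-\theta\|^2+\|\Sigma\|_F^2-\|\theta\|^2$. Hence $L^{\mathrm{MON}}$ is attained at the isotonic regression $d^*$ of $\theta$, and $d^*\in[0,M]^p$. Since $\mathrm{URE}(\hat d)\le\mathrm{URE}(d^*)$, the regret is at most twice the supremum in Theorem 2.1.

For the second part, truncating $f$ to $[0,M]$ does not increase $L(f(S))$, so assume $0\le f\le M$. The matrix $f(\tilde S)$ satisfies (MON). Expanding in the two eigenbases shows that

$$\|f(\tilde S)-f(S)\|_F\le\kappa\|W\|_F\le\kappa\varepsilon\sqrt p .$$

Also $\|f(\tilde S)+f(S)-2\Sigma\|_F\le2M\sqrt p$. The Cauchy–Schwarz inequality gives $L(f(\tilde S))\le L(f(S))+2M\kappa\varepsilon$. ∎

**Proof of Theorem 2.3.** Put $\beta=q^2\ell^2$.

*Step 1: moments.* Under (C), Minkowski's inequality gives $\|X^TRX\|_q\le M\|R\|_*$ for every fixed symmetric $R$. Fix an interval $I$ and write $\xi_i=\xi_i(I)$. Compare $\xi_i$ with its version computed without $X_j$, and apply Lemma A.2. We obtain

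$$\|\xi_i\|_q\le2M|I|,\qquad \|\xi_i-E_j\xi_i\|_q\le b_0:=CM(q+\ell)\quad(j\ne i).$$

We now follow the dyadic argument of Bousquet, Klochkov and Zhivotovskiy (2020). We use the inequality of Rio (2009): martingale differences satisfy $\|\sum V_j\|_q^2\le(q-1)\sum\|V_j\|_q^2$ for $q\ge2$.

Split the observations into consecutive dyadic groups of size at most $2^r$. Let $\xi_i^r$ be $\xi_i$ integrated over the other observations in its group. The difference $\xi_i^r-\xi_i^{r+1}$ is a sum of at most $2^r$ martingale differences of norm at most $b_0$, so its norm is at most $(q2^r)^{1/2}b_0$.

Within one group, these differences are independent and centered, given $W$ and the observations outside the group. Their sum thus has norm at most $q2^rb_0$. For each $r<\lceil\log_2n\rceil$ there are at most $2n/2^r$ groups. At the final level, the $\xi_i^r$ are independent and centered given $W$. Summing over levels and using (A.1), we get

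$$\Big\|\sum_{k\in I}z_k\Big\|_q\le CM\big(|I|\sqrt{q/n}+\beta\big).\tag{A.6}$$

*Step 2: splitting the error.* Let $w=\min(\lceil\sqrt n\rceil,p)$. Partition $\{1,\ldots,p\}$ into intervals with lengths in $[w,2w)$, called blocks. Let $\bar z$ be the vector obtained by averaging $z$ within each block. By (A.6),

$$p^{-1}E\|\bar z\|^2\le CM^2\beta^2/w^2\le CM^2\beta^2(n^{-1}+p^{-2}).$$

Let $T$ be the largest absolute partial sum of $z$ that starts at the beginning of a block and stays within it. Every partial sum of $z-\bar z$ is at most $2T$ in absolute value.

Since $y_k\ge0$ and $\theta_k\le M$, the sequence $Z(k)+Mk$ is nondecreasing. Up to an error $M\nu$, the maximum defining $T$ can therefore be restricted to a grid of spacing at most $\nu$ that contains the block ends. Take $\nu=\lceil p^{1/(q+1)}\rceil$. A union bound on $q$th moments and (A.6) give

$$\|T\|_q\le CM\beta(p/\nu+p/w)^{1/q}+M\nu\le CM\beta\big(p^{1/(q+1)}+p/n\big).$$

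The last step is immediate if $w\ge p^{1/(q+1)}$. Otherwise $w\ge\sqrt n$ and $p>w^{q+1}$, so that $(p/w)^{1/q}\le pw^{-q}\le p/n$.

*Step 3: the regret.* With or without the cap, $\hat d$ is the projection of $y$ onto a convex set containing $d^*$. This fact and (A.2) give

$$\|\hat d-\theta\|^2-\|d^*-\theta\|^2\le2z^T(\hat d-d^*)-\|\hat d-d^*\|^2\le\|\bar z\|^2+4T(\hat d_1+M).$$

The formula for isotonic regression gives $\hat d_1\le\max_kk^{-1}\sum_{l\le k}y_l$. This maximum is at most twice the maximum over $k=\min(2^j,p)$, $0\le j\le D$. Since $\|y_l\|_2\le M$, we obtain $\|\hat d_1\|_2\le CM\sqrt\ell$. Take expectations, apply the Cauchy–Schwarz inequality and divide by $p$. ∎

**Proof of Lemma 3.1.** Fix an orthonormal eigenbasis of $A$, and suppose first that the eigenvalues are distinct. Starting from the set of all eigenvalues, we repeatedly split every set that has $N>Kh$ elements. The splitting rule is adapted from the geometric separator argument of Har-Peled (2011).

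*The split.* Let $[x_0-r,x_0+r]$ be the leftmost shortest interval that contains $\lceil N/4\rceil$ elements of the set. By minimality, each of the two intervals forming $\{r<|x-x_0|\le2r\}$ contains at most $\lceil N/4\rceil-1$ elements.

Divide this region into $g=\lceil N/h\rceil$ shells of equal width $r/g$. Take the first shell that contains at most $h$ elements, and let $\rho$ be its middle radius. Split the set according to whether $|x-x_0|\le\rho$. The inner part has between $N/4$ and $(3N+1)/4$ elements. As $N\ge5$, both parts have at most $4N/5$ elements.

Let $\mathcal P(A,h)$ consist of the spectral projections of the final sets.

*The cost of a split.* Let $(u_k)$ be an orthonormal eigenbasis of $B$, with eigenvalues $\mu_k$. Let $Q_{\rm in}$ and $Q_{\rm out}$ be the projections of the two parts. Then

$$\sum_k\|Q_{\rm in}u_k\|^2\|Q_{\rm out}u_k\|^2\le\sum_{|\mu_k-x_0|>\rho}\|Q_{\rm in}u_k\|^2+\sum_{|\mu_k-x_0|\le\rho}\|Q_{\rm out}u_k\|^2 .$$

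The eigenvectors of $A$ in the chosen shell contribute at most $h$ to the right side. What remains is the sum of the squared Frobenius norms of two submatrices of the orthogonal matrix relating the two eigenbases. Each submatrix satisfies the hypotheses of Lemma A.1 with $\delta=1/(4g)$, because $\operatorname{rank}(B-A)\le h$. The cost of the split is therefore at most $Ch\log(N/h)$.

*The total cost.* Put $\epsilon_k=1-\sum_{Q\in\mathcal P(A,h)}\|Qu_k\|^4$. Two distinct final sets are separated at exactly one split, so $\sum_k\epsilon_k$ is twice the total cost.

Share the cost of each split equally among its $N$ elements. The split sets containing a given element, listed from the smallest, have $N/h>K(5/4)^i$ for $i=0,1,\ldots$. Since $(\log x)/x$ decreases for $x\ge4$,

$$\sum_k\epsilon_k\le Cp\sum_{i\ge0}\frac{\log\{K(5/4)^i\}}{K(5/4)^i}\le Cp\,\frac{\log K}K.\tag{A.7}$$

*Ties.* If $A$ has tied eigenvalues, subtract $ti$ from its $i$th largest eigenvalue, and add the same perturbing matrix to $B$. The construction makes finitely many comparisons of affine functions of $t$. Its output is thus the same for all small $t>0$, and we take this output as $\mathcal P(A,h)$. Along a subsequence $t\to0$, the eigenbases of the perturbed $B$ converge. Hence (A.7) holds for some eigenbasis of $B$.

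*Conclusion.* Let $R=\Sigma-\Pi(\Sigma)$, so that $\|R\|\le M$. For each $k$, choose the $Q$ that maximizes $\|Qu_k\|$. Then $\|u_k-Qu_k\|^2\le\epsilon_k$ and $QRQ=0$, which gives $|u_k^TRu_k|\le2M\sqrt{\epsilon_k}$. Finally, $\|\Phi_B(R)\|_F^2\le\sum_k(u_k^TRu_k)^2$ for any eigenbasis of $B$. ∎

**Proof of Theorem 3.2.** The equality is Pythagoras' theorem, since $\hat\Sigma^{\mathrm U}$ is a function of $S$.

For each $j$, put $t=n-j+1$ and $\mathcal G_j=\mathcal F_{n-2j}$. Let $\Pi_j$ be the map of Lemma 3.1 for $A=S_{n-2j}$ and $h=2j$. It is $\mathcal G_j$-measurable.

Let $X_t'$ be $X_t$ with all $\eta_u$, $u\le n-2j$, replaced by independent copies. Then $X_t'$ has the law of $X_t$ and is independent of $\mathcal G_j$. Let $Y_j'$ be $Y_j$ computed from $X_t'$, with the same projections. Write $\bar Y-\Sigma=R_1+R_2+R_3+R_4$, where

$$R_1=\sum_jw_j\{\Pi_j(\Sigma)-\Sigma\},\qquad R_2=\sum_jw_j\{E(Y_j'\mid\mathcal G_j)-\Pi_j(\Sigma)\},$$

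$$R_3=\sum_jw_j\{Y_j-E(Y_j\mid\mathcal G_j)\},\qquad R_4=\sum_jw_jE(Y_j-Y_j'\mid\mathcal G_j).$$

*The term $R_1$.* We have $\operatorname{rank}(S-S_{n-2j})\le2j$. Lemma 3.1 and convexity give, for every sample,

$$\|\Phi_S(R_1)\|_F^2\le CM^2p(\log K)/K .$$

*The term $R_2$.* For a fixed projection $Q$, (D) gives $\big\|\,\|QX_t'\|^2\big\|_s\le M\operatorname{rank}Q$. The event on which $\psi_Q$ truncates thus has probability at most $(M/\tau)^s$.

The matrix $\Pi_j(\Sigma)-E(Y_j'\mid\mathcal G_j)$ is block diagonal and positive semidefinite. For a unit vector $v$ in the range of $Q$, its quadratic form is at most the expectation of $(v^TX_t')^2$ on that event. Hölder's inequality gives $\|R_2\|\le M(M/\tau)^{s-1}$.

*The term $R_3$.* We use the martingale decomposition

$$Y_j-E(Y_j\mid\mathcal G_j)=\sum_{m=0}^jV_{j,m},\qquad V_{j,m}=E(Y_j\mid\mathcal F_{t-m})-E(Y_j\mid\mathcal F_{t-m-1}).$$

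For $m\le j$, replacing $\eta_{t-m}$ does not change the projections. Hence $V_{j,m}=E(Y_j-Y_j^{[m]}\mid\mathcal F_{t-m})$, where $Y_j^{[m]}$ is computed from $X_t^{[m]}$.

Each $\psi_Q$ is a contraction of $Qx$, and its squared norm is at most $2Kj\tau$. The blocks are orthogonal, so

$$E\|V_{j,m}\|_F^2\le8Kj\tau\,E\|X_t-X_t^{[m]}\|^2\le8Kj\tau p\,\delta_m^2 .$$

For fixed $m$, the $V_{j,m}$ are martingale differences at distinct times and are therefore orthogonal. Moreover, $\sum_jjw_j^2=1/H$. Minkowski's inequality over $m$ yields

$$E\|R_3\|_F^2\le8K\tau p\Delta^2/H .$$

*The term $R_4$.* The Efron–Stein inequality, applied to the innovations $\eta_u$ with $u\le n-2j$, gives $E\|X_t-X_t'\|^2\le p\sum_{m>j}\delta_m^2$. Summing over blocks and using the Cauchy–Schwarz inequality,

$$\|Y_j-Y_j'\|_*\le\|X_t-X_t'\|(\|X_t\|+\|X_t'\|).$$

It follows from (E) that

$$E\|R_4\|_*\le2p\sqrt M\sum_jw_j\sum_{m>j}\delta_m\le2p\sqrt M\,\Delta/H .$$

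*Conclusion.* The matrices $\Phi_S(R_i)$ commute, and $\Phi_S$ contracts both the Frobenius norm and the trace norm. The eigenvalues of $\Sigma^{\mathrm{OR}}$ lie in $[0,\tau]$, and $\Phi_S(\bar Y)\succeq0$. Capping therefore turns an eigenvalue error $x+x'$ into one of size at most $\min(\tau,|x|+|x'|)$. The square of this is at most $2x^2+2\tau|x'|$. Thus

$$\|\hat\Sigma^{\mathrm U}-\Sigma^{\mathrm{OR}}\|_F^2\le2\|\Phi_S(R_1+R_2+R_3)\|_F^2+2\tau\|R_4\|_* .$$

Insert the four bounds and use $H\ge\frac12\log n$. Corollary 3.3 follows by substitution. ∎

**Proof of Theorem 4.1.** (i) Let $P$ be a projection of rank $m=\lfloor p/\sqrt n\rfloor$, so that $1\le m\le n/4$. Let $X=RG$, where $G\sim N(0,P)$ and $R\ge0$ is independent of $G$. Under the first hypothesis, $R^2=1/4$. Under the second, $R^2=(1+nU)/4$ with $U\sim\mathrm{Bernoulli}(1/n)$.

Then $\Sigma=\sigma^2P$, with $\sigma^2=1/4$ or $1/2$. In both cases $E\|X\|^4\le3m^2(n+3)/16\le p^2$, so (A) and (B) hold. The total variation distance between the two laws of the sample is at most $1-(1-1/n)^n\le3/4$. Le Cam's two-point bound shows that every estimator has risk at least $cm/p\ge cn^{-1/2}/2$ under one of the hypotheses.

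An $n\times m$ standard Gaussian matrix has smallest singular value at least $\sqrt n-\sqrt m-t$ with probability at least $1-e^{-t^2/2}$ [Davidson and Szarek (2001)]. Take $t=\sqrt n/4$. Under either hypothesis, $S\succeq P/64$ with probability at least $1-e^{-n/32}$.

On this event, $f(S)=\Sigma$ for $f(\lambda)=\sigma^2\min(1,64\lambda)$. Off it, $L(f(S))\le1$. The second part of Theorem 2.2 gives $EL^{\mathrm{MON}}\le e^{-n/32}+64/n$, which is negligible compared with $n^{-1/2}$.

(ii) Let $X=(2q)^{-1/2}UG$, where $G$ is a vector of independent random signs and $U\sim\mathrm{Bernoulli}(\pi)$ is independent of $G$. Khintchine's inequality gives (C). Here $\Sigma=\pi I/(2q)$, so $L^{\mathrm{MON}}=0$. Apply Le Cam's bound to $\pi=1/2$ and $\pi=1/2+1/(4\sqrt n)$. ∎

**Proof of Theorem 4.2.** Choose $a_1,\ldots,a_p\in[1,2]$ with irrational pairwise ratios, and put $\delta=(64\gamma)^{-1/2}$. For $\sigma\in\{-1,1\}^{p/2}$, let the random index $J$ have probabilities

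$$\pi_{2j-1}=(1+\delta\sigma_j)/p,\qquad \pi_{2j}=(1-\delta\sigma_j)/p .$$

Let $X=\pm(pa_J)^{1/2}e_J$, with an independent random sign. Then $\|X\|^2\le2p$, and $\Sigma=\operatorname{diag}(pa_j\pi_j)\preceq3I$.

The matrix $S$ is diagonal, and its nonzero entries are distinct. The oracle is therefore exact on every observed coordinate, so that

$$EL(\Sigma^{\mathrm{OR}})\le9\{1-1/(2p)\}^n\le9e^{-\gamma/2}.$$

Changing one $\sigma_j$ moves two entries of $\Sigma$ by at least $2\delta$. The Kullback–Leibler divergence between the corresponding laws of the sample is at most $8n\delta^2/p=1/8$. Assouad's lemma shows that every estimator has maximal risk at least $c/\gamma$. For a sufficiently large fixed $\gamma$, this exceeds $18e^{-\gamma/2}$, and the result follows. ∎

## References

Abadir, K. M., Distaso, W. and Žikeš, F. (2014). Design-free estimation of variance matrices. *J. Econometrics* **181**.

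Bartz, D. (2016). Cross-validation based nonlinear shrinkage. arXiv:1611.00798.

Beckermann, B. and Townsend, A. (2017). On the singular values of matrices with displacement structure. *SIAM J. Matrix Anal. Appl.* **38**.

Bellissard, J., Hislop, P. D. and Stolz, G. (2007). Correlation estimates in the Anderson model. *J. Stat. Phys.* **129**.

Bousquet, O., Klochkov, Y. and Zhivotovskiy, N. (2020). Sharper bounds for uniformly stable algorithms. *Proc. Conference on Learning Theory*.

Burda, Z. and Jarosz, A. (2022). Cleaning large-dimensional covariance matrices for correlated samples. *Phys. Rev. E* **105**.

Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces* **1**.

Ding, X., Li, Y. and Yang, F. (2024). Eigenvector distributions and optimal shrinkage estimators for large covariance and precision matrices. arXiv:2404.14751.

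Fan, Z., Ma, R., Paquette, E. and Wang, Z. (2026). Anisotropic local law for non-separable sample covariance matrices. arXiv:2602.17960.

Graf, G. M. and Vaghi, A. (2007). A remark on the estimate of a determinant by Minami. *Lett. Math. Phys.* **79**.

Har-Peled, S. (2011). A simple proof of the existence of a planar separator. Preprint.

Karamikabir, H. and Arashi, M. (2026). Restricted nonlinear shrinkage of high-dimensional residual covariance matrices in multivariate regressions. arXiv:2607.20576.

Lam, C. (2016). Nonparametric eigenvalue-regularized precision or covariance matrix estimator. *Ann. Statist.* **44** 928–953.

Lamrani, L., Bongiorno, C. and Potters, M. (2025). Optimal data splitting for holdout cross-validation in large covariance matrix estimation. arXiv:2503.15186.

Lamrani, L., Collins, B. and Bouchaud, J.-P. (2025). Holdout cross-validation for large non-Gaussian covariance matrix estimation using Weingarten calculus. arXiv:2509.13923.

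Ledoit, O. and Péché, S. (2011). Eigenvectors of some large sample covariance matrix ensembles. *Probab. Theory Related Fields* **151**.

Ledoit, O. and Wolf, M. (2012). Nonlinear shrinkage estimation of large-dimensional covariance matrices. *Ann. Statist.* **40**.

Ledoit, O. and Wolf, M. (2020). Analytical nonlinear shrinkage of large-dimensional covariance matrices. *Ann. Statist.* **48**.

Li, K.-C. (1986). Asymptotic optimality of $C_L$ and generalized cross-validation in ridge regression with application to spline smoothing. *Ann. Statist.* **14**.

Lin, Z. and Pan, G. (2024). Eigenvector overlaps in large sample covariance matrices and nonlinear shrinkage estimators. arXiv:2404.18173.

Minami, N. (1996). Local fluctuation of the spectrum of a multidimensional Anderson tight binding model. *Comm. Math. Phys.* **177**.

Rio, E. (2009). Moment inequalities for sums of dependent random variables under projective conditions. *J. Theoret. Probab.* **22**.

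Rogers, W. H. and Wagner, T. J. (1978). A finite sample distribution-free performance bound for local discrimination rules. *Ann. Statist.* **6**.

Stein, C. (1975). Estimation of a covariance matrix. Rietz Lecture, Institute of Mathematical Statistics.

Stein, C. (1986). Lectures on the theory of estimation of many parameters. *J. Soviet Math.* **34**.

Wu, W. B. (2005). Nonlinear system theory: Another look at dependence. *Proc. Natl. Acad. Sci. USA* **102**.

Xie, R. and Johnstone, I. M. (2026). Nonparametric shrinkage estimation of high-dimensional variance component matrices. arXiv:2610.33431.

Xie, X., Kou, S. C. and Brown, L. (2016). Optimal shrinkage estimation of mean parameters in family of distributions with quadratic variance. *Ann. Statist.* **44** 564–597.
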